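\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{dsfont}

\numberwithin{equation}{section}
\newtheorem{hyp}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathds{1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lit}{\mathrm{Lit}}
\def\<{\langle}
\def\>{\rangle}

\title[Random billiards with weakly rough walls]{Spectral asymptotics for random billiards with weakly rough walls}
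\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The reflection of a particle on a periodic or stationary random wall is described by a Markov operator. For curved walls with small slopes, in any dimension, we show that the spectrum of this operator near the unit circle is governed by a Legendre operator, and we compute its spectral gap. In the plane this proves the formula $g\sim4h$ predicted by Chumley, Feres and Garcia German, and for symmetric walls we find the next term. We also treat walls with a temperature and prove the conjecture of Cook and Feres on the gap of the two-mass system.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $n\geq1$ and, for small $\eps>0$, let $f_\eps:\R^n\to\R$ be a random function whose law is invariant under translations. We regard a periodic function as such an object by giving it a uniform random shift. We call \emph{wall} the hypersurface $\{z=\eps f_\eps(x)\}$ of $\R^n\times\R$. Let $B$ be the open unit ball of $\R^n$, let $\mu$ be the uniform probability measure on $B$, and set
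$$s=s(p)=\sqrt{1-|p|^2},\qquad p\in B.$$
A particle comes from $z=+\infty$ with velocity $(p,-s)$, along the line through $(y,0)$, where $y$ is uniform in $Q=[0,1[^n$. After one or several specular reflections it leaves with a velocity $(p',s')$. The scattering operator of the wall is
\begin{equation}\label{eq:defP}
P_\eps u(p)=\bE[u(p')\,|\,p],
\end{equation}
where $\bE$ is the expectation over independent $f_\eps$, $y$ and $p$, the latter with law $\mu$. The measure $\mu$, which is Knudsen's cosine law in these coordinates, is stationary. The \emph{spectral gap} $g(\eps)$ is one minus the spectral radius of $P_\eps$ on the space $L^2_0(\mu)$ of functions with mean zero.

These operators model a rarefied gas in a channel with microscopically rough boundary \cite{FeYa04,Fe07}, and a central question of the theory is to read their spectrum from the geometry of the wall. Positivity of the gap is known for several classes of planar periodic walls \cite{FeZh12,CFG21}. For its size when the scattering is weak, there are three predictions. Feres and Zhang \cite{FeZh10} related the spectrum for a wall made of circular arcs to that of the spherical Laplacian, by partly numerical means. Chumley, Feres and Garcia German \cite{CFG21} argued informally that, for symmetric periodic walls and $n=1$,
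\begin{equation}\label{eq:conj}
g\sim4h,\qquad\text{where }h=\E\,\frac{\eps^2f_\eps'(0)^2}{1+\eps^2f_\eps'(0)^2}
\end{equation}
is their flatness parameter and $\E$ is the expectation over the wall. Finally, Cook and Feres \cite{CoFe12} conjectured, on numerical evidence, that the gap for a light mass $m_2$ hitting a heavy thermalized mass $m_1$ is asymptotic to $4m_2/m_1$.

These predictions rest on the convergence of $\eps^{-2}(1-P_\eps)u$ for a fixed smooth $u$, which Feres, Ng and Zhang \cite{FNZ13} proved in any dimension for compactly supported $u$. Such a limit does not bound the gap from below. It says nothing about functions that oscillate at scale $\eps$, or that concentrate in the layer $s\lesssim\eps$ of grazing directions, where the wall casts shadows and reflections are multiple. In this paper we control both kinds of functions and prove the three predictions. We work under the following hypotheses.

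\begin{hyp}\label{hyp1}
Almost surely, $f_\eps$ is locally Lipschitz, and $C^2$ outside a closed negligible set. Moreover:
\begin{itemize}
\item[i)] $\sup_\eps\E\|f_\eps\|^m_{W^{1,\infty}(Q)}<\infty$ for every $m\geq1$;
\item[ii)] $\E[\nabla f_\eps(0)\otimes\nabla f_\eps(0)]=A+O(\eps^2)$ for a positive definite matrix $A$.
\end{itemize}
\end{hyp}

\begin{hyp}\label{hyp2}
Almost surely, $f_\eps$ converges in $C^2$ to a function $f_0$ on some neighbourhood of $0$ as $\eps\to0$. For every $\xi\in\R^n\setminus\{0\}$, one has $\PP(D^2f_0(0)\xi\neq0)>0$.
\end{hyp}

We denote by $\alpha$ the smallest eigenvalue of $A$. The wall is \emph{symmetric} if $f_\eps(-\,\cdot)$ has the same law as $f_\eps$.

Both assumptions hold when $f_\eps=f$ is a periodic $C^2$ function which is not constant in any direction. They hold when $f_\eps=f$ is a stationary Gaussian field with $C^2$ paths and $A>0$, although the slopes are then unbounded. They also hold for the periodic arrays of circular arcs or spherical caps of curvature $\eps$,
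\begin{equation}\label{eq:arcs}
f_\eps(x)=\pm\,\eps^{-2}\big(\sqrt{1-\eps^2|x|^2}-1\big),\qquad x\in[-\tfrac12,\tfrac12]^n.
\end{equation}

The first part of the next proposition is classical for periodic walls \cite{Fe07,CoFe12}. The second part shows that some curvature is needed.

\begin{prop}\label{prop:rough}
Under Assumption \ref{hyp1}, $P_\eps$ is a well defined Markov operator preserving $\mu$. Its adjoint is $JP_\eps J$, where $Ju(p)=u(-p)$, and it is self-adjoint if the wall is symmetric. If $n=1$ and the wall is a periodic polygonal line with finitely many sides per period, then $g(\eps)=0$.
\end{prop}

The limit operator found in \cite{FNZ13} is
\begin{equation}\label{eq:defL}
Lu=-2\operatorname{div}\big((1-|p|^2)A\nabla u\big).
\end{equation}
We check in Section \ref{sec4} that $L^2(\mu)$ has an orthonormal basis of polynomial eigenfunctions of $L$. The eigenvalues, repeated according to multiplicity, are $0=\nu_0<\nu_1\leq\nu_2\leq\dots$, they tend to infinity, and $\nu_1=4\alpha$.

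\begin{thm}\label{th:spec}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold and let $R>0$ be different from all the $\nu_j$. For $\eps$ small enough, the spectrum of $P_\eps$ in $\{z\in\C,\ |z|\geq1-R\eps^2\}$ consists of isolated eigenvalues of finite multiplicity. Counted with algebraic multiplicity, there is exactly one of them for each $j$ such that $\nu_j<R$, and
\begin{equation}\label{eq:spec}
\lambda_j(\eps)=1-\nu_j\eps^2+O(\eps^3).
\end{equation}
For a symmetric wall the remainder is $O(\eps^4)$.
\end{thm}

The expansion of the gap can be pushed further.

\begin{thm}\label{th:gap}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold. Then
\begin{equation}\label{eq:gap}
g(\eps)=4\alpha\eps^2+O(\eps^4).
\end{equation}
In particular $g=4h+O(h^2)$ when $n=1$. If $n=1$ and the wall is symmetric, then
\begin{equation}\label{eq:gap2}
g(\eps)=4h+2\eps^4\,\E f_\eps'(0)^4+O(\eps^5).
\end{equation}
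\end{thm}

With Proposition \ref{prop:rough}, this decides \eqref{eq:conj} for every nonconstant, periodic, continuous and piecewise $C^2$ profile $f_\eps=f$: the formula is true if and only if $f$ is not piecewise affine. For the arcs \eqref{eq:arcs} one has $h=\eps^2/12$, and \eqref{eq:gap2} reads
\begin{equation}\label{eq:gaparcs}
g(\eps)=\frac{\eps^2}3+\frac{\eps^4}{40}+O(\eps^5).
\end{equation}

We turn to transport coefficients. Let $(p_j)$ be the stationary chain with transition operator $P_\eps$. For a real function $X\in L^2_0(\mu)$, set
$$\sigma^2_\eps(X)=\lim_{k\to\infty}\frac1k\operatorname{Var}\Big(\sum_{j<k}X(p_j)\Big).$$
The Knudsen diffusivity per collision of a circular tube of radius $1$ in $\R^3$ is obtained for $n=2$ and $X=2p_1s/(1-p_1^2)$, the axial length of a flight; here $p_1$ is the axial component of $p$.

\begin{thm}\label{th:diff}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold. On $L^2_0(\mu)$, one has $\|P_\eps\|=1-\nu_1\eps^2+O(\eps^{5/2})$, and $\eps^2(1-P_\eps)^{-1}\to L^{-1}$ in operator norm. Consequently
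\begin{equation}\label{eq:diff}
\lim_{\eps\to0}\eps^2\sigma_\eps^2(X)=2\<L^{-1}X,X\>,
\end{equation}
uniformly for real $X$ in the unit ball of $L^2_0(\mu)$.
\end{thm}

The right hand side of \eqref{eq:diff} is the leading term of the formulas stated for periodic walls in \cite[Theorem 4]{CFG21} when $n=1$, and in \cite{CFGY23} when $n=2$ and $A$ is scalar. The remainder $O(h^{1/2})$ in the first of these needs a correction. For the arcs \eqref{eq:arcs} and $X(p)=p$ it would give $\sigma^2_\eps=\frac1{6h}-\frac13+o(1)$, whereas \eqref{eq:gaparcs} and the spectral theorem give
$$\sigma_\eps^2\leq\frac13\Big(\frac2g-1\Big)=\frac1{6h}-\frac13-\frac3{20}+o(1).$$

Our last result concerns the walls with a temperature of \cite{CoFe12,FNZ13}. Fix $1\leq k\leq n$ and write the incoming velocity as $(\omega,q,-\zeta)$, with $\omega\in\R^k$, $q\in\R^{n-k}$ and $\zeta>0$. The component $\omega$ describes moving parts of the wall. It is drawn afresh from the standard Gaussian law before each scattering, and only $(q,\zeta)$ is observed. Let $\varpi$ be the probability measure with density proportional to $\zeta e^{-(|\omega|^2+|q|^2+\zeta^2)/2}$. In the polar coordinates $(\omega,q,\zeta)=\rho\,(p,s)$, it is the product of $\mu$ and of a law for $\rho$. Thus $P_\eps$ and $L$ act on functions of $(\omega,q,\zeta)$ through the variable $p$. Let $\cH\subset L^2(\varpi)$ be the space of functions independent of $\omega$, and $\Gamma$ the orthogonal projection on $\cH$. The transition operator and its limit generator are
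$$T_\eps=\Gamma P_\eps|_{\cH},\qquad \cL=\Gamma L|_{\cH}.$$

In the \emph{two-mass system} of \cite{CoFe12}, a mass $m_1$ bounces in an interval, with uniform position and Gaussian velocity, and is hit by a free mass $m_2$. After rescaling and unfolding, this is the case $n=k=1$, $f_\eps(x)=\operatorname{dist}(x,2\Z)$ and $\eps^2=m_2/m_1$. Assumption \ref{hyp2} fails for this wall.

\begin{thm}\label{th:thermal}
Either let Assumptions \ref{hyp1} and \ref{hyp2} hold, or consider the two-mass system. Then $\cH$ has an orthonormal basis of polynomial eigenfunctions of $\cL$, the eigenvalues tend to infinity, and $0$ is simple. The conclusions of Theorems \ref{th:spec} and \ref{th:diff} hold with $(T_\eps,\cL,\cH)$ in place of $(P_\eps,L,L^2(\mu))$. For the two-mass system $\nu_j=4j$, and the spectral gap is
$$4\,\frac{m_2}{m_1}+O\Big(\frac{m_2^2}{m_1^2}\Big).$$
\end{thm}

The paper is arranged as follows. Section \ref{sec2} contains the proof of Proposition \ref{prop:rough} and shows that polynomials are quasimodes, grazing directions included. In Section \ref{sec3} we split an almost invariant function into a regular part, a small part and a part carried by the grazing directions. The splitting into low and high frequencies is the one used for the Metropolis algorithm by Diaconis, Lebeau and Michel \cite[Lemma 2.2]{DiLeMi11}, and a version with a third term near a singular set is due to Michel \cite[Lemma 3.1]{Mi21}. The main new point is the bound on the third term. It comes from an inequality on shadows (Lemma \ref{lem:shadow}) which holds whatever the number of reflections. The theorems are proved in Section \ref{sec4}, with the help of two general statements given in the appendix.

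Let us fix some notation. The symbols $\|\cdot\|$ and $\<\cdot,\cdot\>$ refer to $L^2(\mu)$ unless another space is specified. We denote by $V_N$ the space of polynomials of degree at most $N$ and by $\Pi_N$ the orthogonal projection on $V_N$. The positive constants $c,C$ do not depend on $\eps$. We often write $f,P$ for $f_\eps,P_\eps$.

\section{Rough description of the scattering}\label{sec2}

Only Assumption \ref{hyp1} is used in this section. Set
$$a(x)=\eps\nabla f(x),\quad \bn(x)=(-a(x),1),\quad M(x)=1+\sup_{y\neq x}\frac{|f(y)-f(x)|}{|y-x|}.$$
We omit the argument when $x=0$. Note that $|a|\leq\eps M$, and that $\E a=0$ by stationarity. Let $Z_j=\|f\|_{W^{1,\infty}(Q+j)}/(1+|j|)$ for $j\in\Z^n$. For $m>n$ we have $\E\sum_jZ_j^m\leq C_m$. Moreover $M(x)\leq1+C\sup_jZ_j$ for $|x|\leq1$. Therefore
\begin{equation}\label{eq:M}
f(x)=o(|x|)\ \text{ a.s.},\qquad \E\sup_{|x|\leq1}M(x)^m\leq C_m\ \text{ for all }m.
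\end{equation}

We shall use the mass transport principle in the following form. Let $\Lambda_f$ be a positive measure on $\R^n\times\R^n$, depending on $f$, which is translated along the diagonal when the wall is translated. Then
\begin{equation}\label{eq:mtp}
\E\,\Lambda_f(Q\times\R^n)=\E\,\Lambda_f(\R^n\times Q).
\end{equation}
Indeed $\E\Lambda_f(Q\times(Q+j))=\E\Lambda_f((Q-j)\times Q)$, and one sums over $j\in\Z^n$.

\subsection{Proof of Proposition \ref{prop:rough}}
Fix a realization of the wall. The oriented lines of $\R^{n+1}$ carry the Liouville measure, which is preserved by reflections. It equals $dy\,dp$ in the coordinates $(y,p)$. It equals $|v\cdot\bn(x)|\,dx\,dv$ when a line is described by its direction $v\in S^n$ and by a transversal intersection $(x,\eps f(x))$ with the wall. The lines which are horizontal, or tangent to the wall, or meet its singular part, form a negligible set. Hence almost every incoming line produces only regular and transversal collisions.

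Let $x_l$ be the abscissa of the $l$-th collision and $v_l$ the velocity just before it. The maps $(y,p)\mapsto(x_l,v_l)$ preserve the measure. They are injective and have disjoint ranges, since one can follow a trajectory backwards. By \eqref{eq:mtp}, for every $G\geq0$,
\begin{equation}\label{eq:count}
\bE\sum_lG\big(f(x_l+\cdot),v_l\big)\leq\frac1{|B|}\,\E\int_{S^n}G(f,v)\,(-v\cdot\bn)_+\,dv.
\end{equation}
Taking $G=1$, we see that the number of collisions is almost surely finite. By \eqref{eq:M} there is at least one, and the particle goes upwards after the last one. So $p'$ is well defined.

The map $(y,p)\mapsto(y',-p')$, where $(y',0)$ lies on the outgoing line, is a measure preserving involution. Using \eqref{eq:mtp} again, we get
\begin{equation}\label{eq:rev}
(p,p')\text{ and }(-p',-p)\text{ have the same law.}
\end{equation}
Thus $\mu$ is stationary and $P^*=JPJ$. If the wall is symmetric, $P$ commutes with $J$, and $P^*=P$.

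Suppose now that $n=1$ and that the wall is polygonal, with inclination angles $\theta_1,\dots,\theta_r$. Define $u_m$ by $u_m(\cos\vartheta)=\cos(m\vartheta)$. A reflection changes the polar angle $\vartheta$ of the velocity into $2\theta_j-\vartheta$. It therefore changes $\cos(m\vartheta)$ by at most $\max_j|e^{2im\theta_j}-1|$. By Dirichlet's approximation theorem, this quantity tends to $0$ along a sequence $m\to\infty$. Along it, $\|(1-P)u_m\|\to0$ by dominated convergence. Since $u_m\to0$ weakly and $\|u_m\|^2\to\frac12$, the point $1$ belongs to the spectrum of $P$ on $L^2_0(\mu)$. \qed

\subsection{First collision and grazing trajectories}
Put $b=p\cdot a$. The reflection of $(p,-s)$ at a point of slope $a$ is $(\Phi_a(p),\kappa-s)$, where
\begin{equation}\label{eq:kappa}
\kappa=\frac{2(s+b)}{1+|a|^2},\qquad \Phi_a(p)=p-\kappa a.
\end{equation}
By the Cauchy--Schwarz inequality,
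\begin{equation}\label{eq:kappa2}
\kappa-2s=\frac{2(b-s|a|^2)}{1+|a|^2}\quad\text{satisfies}\quad|\kappa-2s|\leq2|a|.
\end{equation}
Let $\Lit_p$ be the event that $s+b>0$ and that the half-line $(0,\eps f(0))-t(p,-s)$, $t>0$, lies strictly above the wall. The next formula is known in optics as the distribution of visible normals, see \cite{He14}.

\begin{lem}\label{lem:first}
For every $G\geq0$,
\begin{equation}\label{eq:first}
\bE\big[G(f(x_1+\cdot))\,|\,p\big]=\E\Big[\indic_{\Lit_p}\Big(1+\frac bs\Big)G(f)\Big].
\end{equation}
\end{lem}

\begin{proof}
The incoming line through $(x,\eps f(x))$ has $y=x+\eps f(x)p/s$. This map is locally Lipschitz, with Jacobian $1+p\cdot a(x)/s$. It is a bijection from the set of abscissas of first collisions onto $\R^n$, and its Jacobian is nonnegative on that set. Apply the area formula and \eqref{eq:mtp}.
\end{proof}

We define the grazing event by $\cG=\{s\leq4\eps M(x_1)\}$. Outside $\cG$, the vertical velocity after the first collision exceeds $\eps M(x_1)$ by \eqref{eq:kappa2}, so there is no second collision. Besides, $s>4\eps M$ implies $\Lit_p$ and $1+b/s\geq\frac34$. Hence, for $G$ nonnegative or bounded,
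\begin{equation}\label{eq:single}
\bE\big[\indic_{\cG^c}G(p')\,|\,p\big]=\E\Big[\indic_{s>4\eps M}\Big(1+\frac bs\Big)G(\Phi_a(p))\Big].
\end{equation}
Each reflection adds to the velocity a positive multiple of $\bn(x_l)$. In particular, \emph{the vertical velocity increases along every trajectory}.

\begin{lem}\label{lem:G}
Let $M^*=\max_lM(x_l)$. On $\cG$, one has $s\leq4\eps M^*$ and $|p'-p|\leq10(\eps M^*)^2$. Moreover $\bE[\indic_\cG(M^*)^m]\leq C_m\eps^2$ for all $m\geq0$.
\end{lem}

\begin{proof}
The vertical component $w_l$ of $v_l$ is at least $-s$, and
\begin{equation}\label{eq:normal}
0<-v_l\cdot\bn(x_l)\leq|a(x_l)|-w_l\leq\eps M(x_l)+s.
\end{equation}
At the last collision this gives $s'\leq w_l-2v_l\cdot\bn(x_l)\leq s+2\eps M^*$. The vertical increments add up to $s+s'$, so $|p'-p|\leq(s+s')\eps M^*$. This proves the first assertion. Next,
$$\indic_\cG(M^*)^m\leq\sum_l\indic_{s\leq4\eps M(x_l)}M(x_l)^m.$$
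By \eqref{eq:normal}, the nonzero terms satisfy $-v_l\cdot\bn(x_l)\leq5\eps M(x_l)$. The integral of $(-v\cdot\bn)_+$ over $\{v\in S^n,\ -v\cdot\bn\leq t\}$ is at most $Ct^2$. So \eqref{eq:count} bounds the expectation by $C\eps^2\E M^{m+2}$.
\end{proof}

\subsection{Quasimodes}
From now on, $\beta=\frac72$ if the wall is symmetric and $\beta=3$ otherwise.

\begin{lem}\label{lem:quasi}
Let $u\in V_N$ and $r=(1-P-\eps^2L)u$. Then
$$\|(s+\eps)^{1/2}r\|\leq C_N\eps^\beta\|u\|,$$
and the same holds with $P^*$ in place of $P$. If the wall is symmetric, one also has $\|r\|_{L^1(\mu)}\leq C_N\eps^4\|u\|$.
\end{lem}

\begin{proof}
Assume $\|u\|=1$ and set $\Theta=(1+b/s)(u(\Phi_a(p))-u(p))$. By \eqref{eq:kappa}, $s\Theta$ is a smooth function of $(p,s,a)$. Taylor's formula in $a$ gives, for $|a|\leq1$,
\begin{equation}\label{eq:taylor}
\begin{split}
&\Theta=\Theta_1+\Theta_2+\Theta_3+O(|a|^4/s),\\
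&\Theta_1=-2s\,a\cdot\nabla u,\qquad\Theta_2=-4b\,a\cdot\nabla u+2s^2D^2u(a,a),
\end{split}
\end{equation}
where $\Theta_3=O(|a|^3/s)$ is a cubic form in $a$. By Assumption \ref{hyp1},
$$\E[\Theta_1+\Theta_2]=-\eps^2Lu+O(\eps^4).$$
When $s>4\eps M$, we have $|a|\leq1$ and $1/s\leq2/(s+\eps)$. It follows from \eqref{eq:single} that $|r|\leq|r_1|+|r_2|+|r_3|+C\eps^4/(s+\eps)$, with
\begin{gather*}
r_1=\bE[\indic_\cG(u(p')-u(p))\,|\,p],\qquad r_2=\E[\indic_{s\leq4\eps M}(\Theta_1+\Theta_2)],\\
r_3=\E[\indic_{s>4\eps M}\Theta_3].
\end{gather*}
The integrand of $r_1$ is bounded by $C\indic_\cG(\eps M^*)^2$, and that of $r_2$ by $C\indic_{s\leq4\eps M}(\eps M)^2$. Jensen's inequality, Lemma \ref{lem:G} and the bound $\mu(s\leq t)\leq Ct^2$ give
$$\int(s+\eps)|r_i|^2d\mu\leq C\eps^7,\qquad\int|r_i|\,d\mu\leq C\eps^4,\qquad i=1,2.$$
We have $|r_3|\leq C\eps^3/(s+\eps)$. For a symmetric wall $r_3=0$, because $(a,M)$ and $(-a,M)$ have the same law. Since $\int s^{-1}d\mu<\infty$, the estimates on $r$ follow. Those for $P^*=JPJ$ follow as well, because $J$ commutes with $L$.
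\end{proof}

\section{Regularity of almost invariant functions}\label{sec3}

Since $P$ need not be self-adjoint, we measure invariance with the Dirichlet form of $P^*P$. Set
\begin{equation}\label{eq:defE}
\begin{split}
\cE(u)&=\|u\|^2-\|Pu\|^2=\bE|u(p')-Pu(p)|^2,\\
\cN(u)^2&=\|u\|^2+\eps^{-2}\cE(u).
\end{split}
\end{equation}
We shall prove the following statement, on which the proofs of the theorems rely.

\begin{lem}\label{lem:decomp}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold. For every $\delta\in]0,1[$ there are $C_\delta,\eps_\delta>0$ such that, for $\eps\leq\eps_\delta$, every $u\in L^2(\mu)$ can be written $u=u_L+u_H+u_G$ with
$$\|u_L\|_{H^1(B)}\leq C_\delta\,\cN(u),\quad\|u_H\|\leq C_\delta\,\eps\,\cN(u),\quad\|u_G\|\leq C\sqrt\delta\,\cN(u).$$
The constant $C$ does not depend on $\delta$.
\end{lem}

\begin{cor}\label{cor:compact}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold. For every $\eta>0$ there is $N$ such that $\|(1-\Pi_N)u\|\leq\eta\,\cN(u)$ for all small $\eps$ and all $u\in L^2(\mu)$.
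\end{cor}

\begin{proof}
By Rellich's theorem, the norm of $1-\Pi_N$ from $H^1(B)$ to $L^2(\mu)$ tends to $0$. Choose first $\delta$, then $N$, then $\eps$.
\end{proof}

\subsection{The grazing directions}
Here we only need Assumption \ref{hyp1}. We begin with a nonlocal form of the usual vector field proof of Hardy's inequality.

\begin{lem}\label{lem:flow}
Let $\phi=\phi(p,p')$ be a bounded real function with $\phi(-p',-p)=-\phi(p,p')$. Let $W\geq0$ be a bounded even function on $B$. Suppose that, for almost every $p$,
$$\bE[\phi\,|\,p]\geq\eps^2(W(p)-C_0),\qquad\bE[\phi^2\,|\,p]\leq C_0\eps^2.$$
Then $\int W|u|^2d\mu\leq C\cN(u)^2$ for all $u\in L^2(\mu)$, where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
Let $w=Pu$ and $I=\bE[(|w(p)|^2-|u(p')|^2)\phi]$. By \eqref{eq:rev},
$$I=\bE\big[(|w(p)|^2+|u(-p)|^2)\phi\big]\geq\eps^2\int W|u|^2d\mu-2C_0\eps^2\|u\|^2.$$
By the Cauchy--Schwarz inequality and \eqref{eq:rev} again,
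$$I\leq\cE(u)^{1/2}\,\bE\big[(|w(p)|+|u(p')|)^2\phi^2\big]^{1/2}\leq2\sqrt{C_0}\,\eps\,\cE(u)^{1/2}\|u\|.$$
It remains to divide by $\eps^2$.
\end{proof}

The next lemma says that shadows push the particle away from the grazing directions.

\begin{lem}\label{lem:shadow}
Let $\tau=(s'-s)/(s'+s)$. For almost every $p$,
$$\bE[\tau\,|\,p]\geq\PP(\Lit_p^c)-\E|a|^2.$$
\end{lem}

\begin{proof}
The vertical velocity increases, so $s+s'$ is at least the value of $\kappa$ at the first collision. Since $\tau=1-2s/(s+s')$, formulas \eqref{eq:first} and \eqref{eq:kappa} give
$$\bE[\tau\,|\,p]\geq1-\E\Big[\indic_{\Lit_p}\Big(1+\frac bs\Big)\frac{2s}\kappa\Big]=1-\E\big[\indic_{\Lit_p}(1+|a|^2)\big].\qedhere$$
\end{proof}

\begin{prop}\label{prop:hardy}
Under Assumption \ref{hyp1}, for $\eps$ small and all $u\in L^2(\mu)$,
\begin{equation}\label{eq:hardy}
\int_B\frac{|u|^2}{s+\eps}\,d\mu\leq C\cN(u)^2.
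\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:flow} to
$$\phi=\frac{2(s+\eps)(s'+\eps)}{s+s'+2\eps}\,\tau=(s+\eps)(\tau+\gamma),\qquad\gamma=\frac{(s'-s)^2}{(s+s')(s+s'+2\eps)}.$$
This function is bounded and changes sign when $s$ and $s'$ are exchanged.

We start with the second moment. We have $|\phi|\leq2(s+\eps)|\tau|$. If $s\leq\eps$, then $|\phi|\leq4\eps$. If $s>\eps$, then
$$|\phi|\leq4\min(s,|s'-s|)\leq16\eps M(x_1).$$
Indeed $s\leq4\eps M(x_1)$ on $\cG$, while $|s'-s|\leq2\eps M(x_1)$ outside $\cG$ by \eqref{eq:kappa2}. For $s>\eps$ we also have $1+b/s\leq1+M$. So \eqref{eq:first} gives $\bE[\phi^2|p]\leq C\eps^2$ in all cases.

We now bound the first moment from below. Let $|p|\geq\frac12$. The variable $p\cdot\nabla f(0)$ is centered, its variance is bounded below, and its fourth moment is bounded. By H\"older's inequality, the mean of its positive part is bounded below. By the Paley--Zygmund and Markov inequalities, there is $c_0\in]0,1]$, independent of $p$ and $\eps$, such that the event
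$$U_p=\{p\cdot\nabla f(0)\geq c_0,\ |\nabla f(0)|\leq1/c_0\}$$
has probability at least $c_0$. On $U_p$ and for $\eps$ small, \eqref{eq:kappa2} gives $\kappa-2s\geq c_0\eps$. A first collision with such a slope therefore forces $s'\geq s+c_0\eps$. Since $\gamma$ increases with $s'$ for $s'\geq s$, it forces
$$\gamma\geq\gamma_0:=\frac{c_0^2\eps^2}{6(s+\eps)^2}.$$
We always have $\gamma\geq0$, and $1+b/s\geq1$ on $U_p$. Thus \eqref{eq:first} gives $\bE[\gamma|p]\geq\gamma_0\PP(\Lit_p\cap U_p)$. Adding Lemma \ref{lem:shadow} and using $\gamma_0\leq1$, we obtain
$$\bE[\tau+\gamma\,|\,p]\geq\PP(\Lit_p^c)+\gamma_0\PP(\Lit_p\cap U_p)-C\eps^2\geq c_0\gamma_0-C\eps^2.$$
For $|p|<\frac12$ we have $\gamma_0\leq C\eps^2$, and the final bound follows from Lemma \ref{lem:shadow} alone, with a larger $C$. Hence Lemma \ref{lem:flow} applies with $W=c/(s+\eps)$.
\end{proof}

\subsection{Comparison with a ball walk}
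For $t\in]0,1[$, let $B_t$ be the ball $\{p\in B,\ s(p)>t\}$. The constants in this subsection may depend on $\delta$.

\begin{lem}\label{lem:interior}
Let Assumptions \ref{hyp1} and \ref{hyp2} hold and let $\delta\in]0,1[$. For $\eps$ small and $u\in L^2(\mu)$, there is $\tilde u\in L^2(B_{\delta/2})$ such that
$$\eps^{-n}\int_{B_{\delta/2}}\int_{|q-m|<c\eps}|u(q)-\tilde u(m)|^2\,dq\,dm\leq C\cE(u).$$
\end{lem}

\begin{proof}
Consider the vectors $He$, where $|e|=1$ and $H$ is in the support of the law of $D^2f_0(0)$. A vector $\xi$ orthogonal to all of them satisfies $D^2f_0(0)\xi=0$ almost surely, so they span $\R^n$. Choose among them a basis $\xi_i=H_ie_i$, $1\leq i\leq n$. Let $\Xi$ be the matrix with columns $\xi_i$, and fix $\eta>0$ with $\sqrt n\,\eta\|\Xi^{-1}\|\leq\frac14$.

By Assumption \ref{hyp2} and \eqref{eq:M}, there are $r_0,M_0>0$ such that, for each $i$ and all small $\eps$, the following event $\Omega_i$ has probability at least $c$: the function $f$ is $C^2$ near $\{|x|\leq r_0\}$, and on this ball
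$$|D^2f(x)e_i-\xi_i|\leq\eta,\qquad M(x)\leq M_0.$$

Let $w=Pu$. By \eqref{eq:defE}, \eqref{eq:single} and stationarity, for every $x$,
$$\cE(u)\geq\frac34\,\E\int_B\indic_{s>4\eps M(x)}|u(\Phi_{a(x)}(p))-w(p)|^2d\mu(p).$$
We take $x=te_i$, integrate over $t\in[0,r_0]$ and restrict the expectation to $\Omega_i$. It follows that some realization in $\Omega_i$ satisfies
\begin{equation}\label{eq:curve}
\int_0^{r_0}\|u\circ\Phi_{i,t}-w\|^2_{L^2(B_{\delta/8})}\,dt\leq C\cE(u),
\end{equation}
where $\Phi_{i,t}=\Phi_{\eps g_i(t)}$ and $g_i(t)=\nabla f(te_i)$. These curves depend on $u$ and $\eps$, but we only use that $|g_i|\leq M_0$ and $|g_i'-\xi_i|\leq\eta$.

By \eqref{eq:kappa}, uniformly on compact subsets of $B$ and for small $a$,
\begin{equation}\label{eq:dPhi}
\begin{gathered}
\Phi_a(p)=p+O(|a|),\qquad\partial_p\Phi_a=I+O(|a|),\\
\partial_a\Phi_a=-2s(p)I+O(|a|).
\end{gathered}
\end{equation}
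So the $\Phi_{i,t}$ are diffeomorphisms onto their images, $O(\eps)$-close to the identity in $C^1$. The same holds, on slightly smaller balls, for the maps defined below.

Choose $t_i^0$ at which the integrand of \eqref{eq:curve} is at most its mean, and set $\Psi_{i,t}=\Phi_{i,t}\circ\Phi_{i,t_i^0}^{-1}$. The triangle inequality and a change of variables give
$$\int_0^{r_0}\|u\circ\Psi_{i,t}-u\|^2_{L^2(B_{\delta/6})}\,dt\leq C\cE(u).$$
For $\bt\in[0,r_0]^n$, let $\Psi_\bt=\Psi_{n,t_n}\circ\dots\circ\Psi_{1,t_1}$. Writing $u\circ\Psi_\bt-u$ as a telescopic sum, we get
\begin{equation}\label{eq:composed}
\int_{B_{\delta/4}}\int_{[0,r_0]^n}|u(\Psi_\bt(p))-u(p)|^2\,d\bt\,dp\leq C\cE(u).
\end{equation}

Fix $p\in B_{\delta/4}$. By \eqref{eq:dPhi} and the chain rule,
$$\partial_{t_i}\Psi_\bt(p)=-2\eps s(p)\big(g_i'(t_i)+O(\eps)\big).$$
Hence the differential of $\bt\mapsto-\Xi^{-1}\Psi_\bt(p)/(2\eps s(p))$ stays within $\frac12$ of the identity. Therefore $\bt\mapsto\Psi_\bt(p)$ is injective, its Jacobian is at most $C\eps^n$ in absolute value, and its range contains the ball of radius $c\eps$ centered at $\Psi_{\bt^*}(p)$, where $\bt^*$ is the center of the cube. In \eqref{eq:composed}, we take $q=\Psi_\bt(p)$ and then $m=\Psi_{\bt^*}(p)$ as new variables. This proves the lemma with $\tilde u=u\circ\Psi_{\bt^*}^{-1}$.
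\end{proof}

\subsection{Proof of Lemma \ref{lem:decomp}}
Take $\chi\in C_c^\infty(B_{\delta/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_\delta$. Set $u_G=(1-\chi)u$. For $\eps\leq\delta$, Proposition \ref{prop:hardy} gives $\|u_G\|^2\leq C\delta\,\cN(u)^2$. Lemma \ref{lem:interior} and Lemma \ref{lem:fourier} of the appendix, with $2\ell=c\eps$, give $\chi u=u_L+u_H$ with the required bounds. \qed

\section{Spectral analysis}\label{sec4}

\subsection{The limit operator}
For polynomials $u,v$, an integration by parts gives $\<Lu,v\>=2\int s^2A\nabla u\cdot\nabla\bar v\,d\mu$. Since $L$ preserves every $V_N$, it preserves $V_N\ominus V_{N-1}$. This yields an orthonormal basis of polynomial eigenfunctions.

Let $L_I$ be the operator corresponding to $A=I$. Its action on $V_N/V_{N-1}$ is that of $4N+2|p|^2\Delta$ on homogeneous polynomials of degree $N$. These are spanned by the $|p|^{2m}Y_l$, with $Y_l$ harmonic and homogeneous of degree $l=N-2m$. On such a function $|p|^2\Delta$ is the multiplication by $2m(2m+2l+n-2)\geq0$. Therefore
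$$L\geq\alpha L_I\geq4\alpha N\quad\text{on }V_N\ominus V_{N-1}.$$
Moreover $L(\xi\cdot p)=4A\xi\cdot p$. So $\nu_j\to\infty$, the eigenvalue $0$ is simple, and $\nu_1=4\alpha$. The eigenfunctions for $\nu_1$ are the $\xi\cdot p$ with $A\xi=\alpha\xi$.

\subsection{Case of rigid walls}\label{sec:rigid}
We apply Proposition \ref{prop:abstract} of the appendix to $P$ and $L$. Condition (H2) is Corollary \ref{cor:compact}. Let $u\in V_N$ and let $r$ be as in Lemma \ref{lem:quasi}. For all $v\in L^2(\mu)$, Proposition \ref{prop:hardy} gives
\begin{equation}\label{eq:H1}
\begin{split}
|\<r,v\>|&\leq\|(s+\eps)^{1/2}r\|\,\|(s+\eps)^{-1/2}v\|\\
&\leq C_N\eps^\beta\|u\|\min\big(\cN(v),\eps^{-1/2}\|v\|\big).
\end{split}
\end{equation}
The same holds for $P^*$. This is (H1), and its proof uses only Assumption \ref{hyp1}.

Part i) of Proposition \ref{prop:abstract} gives \eqref{eq:spec}. For a symmetric wall, part ii) and the $L^1$ bound of Lemma \ref{lem:quasi} improve the remainder to $O(\eps^4)$. This proves Theorem \ref{th:spec}. Theorem \ref{th:diff} follows from part iii), since summing the covariances gives
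$$\sigma_\eps^2(X)=2\<(1-P)^{-1}X,X\>-\|X\|^2.$$

Let us prove Theorem \ref{th:gap}. By Theorem \ref{th:spec}, $1-g(\eps)$ is the largest of the $|\lambda_j|$ with $\nu_j=4\alpha$. By part ii) of Proposition \ref{prop:abstract}, each such eigenvalue satisfies
\begin{equation}\label{eq:ray}
1-\lambda_j=\<(1-P)u_0,u_0\>+O(\eps^{2\beta-2}),
\end{equation}
where $u_0=\sqrt{n+2}\;\xi\cdot p$, $\xi\in\C^n$, $|\xi|=1$ and $A\xi=\alpha\xi$. The scalar product is real, because $P^*=JPJ$ and $Ju_0=-u_0$. So it equals $\frac12\bE|u_0(p')-u_0(p)|^2$. By Lemma \ref{lem:G}, the event $\cG$ contributes $O(\eps^6)$. By \eqref{eq:single}, its complement contributes
$$2(n+2)\,\E\Big[\frac{|\xi\cdot a|^2}{(1+|a|^2)^2}\int_{s>4\eps M}\frac{(s+b)^3}s\,d\mu\Big].$$
The terms which are odd in $p$ have integral zero, so the integrand may be replaced by $s^2+3b^2$. Extending the integral to $B$ then costs $O(\eps^6)$. Since $\int s^2d\mu=\frac2{n+2}$ and $\int b^2d\mu=\frac{|a|^2}{n+2}$, we find
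\begin{equation}\label{eq:ray2}
\<(1-P)u_0,u_0\>=\E\,\frac{(4+6|a|^2)\,|\xi\cdot a|^2}{(1+|a|^2)^2}+O(\eps^6).
\end{equation}
This is $4\alpha\eps^2+O(\eps^4)$, which proves \eqref{eq:gap}. For $n=1$ it is $4h+2\E a^4+O(\eps^6)$. For a symmetric wall $2\beta-2=5$, and \eqref{eq:ray} gives \eqref{eq:gap2}. \qed

\subsection{Case of walls with a temperature}
We prove Theorem \ref{th:thermal} by checking the hypotheses of Proposition \ref{prop:abstract} for $T=T_\eps$ and $\cL$. The conclusions then follow as in Section \ref{sec:rigid}. Norms are now those of $L^2(\varpi)$, and $\cN_T$ is defined by \eqref{eq:NT}. Since $\|Tv\|\leq\|Pv\|$ for $v\in\cH$, we have
\begin{equation}\label{eq:fibre}
\int\cN(v(\rho,\cdot))^2\,d\varpi\leq\cN_T(v)^2.
\end{equation}

Let $W_N$ be the space of polynomials in $(q,\zeta)$ of degree at most $N$ which are even in $\zeta$. The union of the $W_N$ is dense in $\cH$, by completeness of the Hermite and Laguerre polynomials. The operator $L$ maps a monomial of degree $d$ in $p$ to a combination of monomials of degrees $d$ and $d-2$. Hence it preserves the polynomials in $(\omega,q,\zeta)$ of degree at most $N$ which are even in $\zeta$, as these are polynomials in $\rho p$ and $\rho^2$. So $\cL$ preserves $W_N$, and it is symmetric and nonnegative. If $\cL u=0$, then $u$ depends only on $\rho$ and not on $\omega$, so it is constant.

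An element of $W_N$ is a finite sum of terms $\rho^mu_m(p)$ with $u_m\in V_N$. We apply \eqref{eq:H1} for each $\rho$, integrate, and use \eqref{eq:fibre}. This gives (H1). For a symmetric wall, Lemma \ref{lem:quasi} gives in the same way $\<(1-T-\eps^2\cL)u,u\>=O(\eps^4)\|u\|^2$ on $W_N$. Up to this point only Assumption \ref{hyp1} has been used.

It remains to check (H2). Suppose that Assumption \ref{hyp2} holds, and let $\Pi_N$ act in the variable $p$. We claim that $\Pi_N\Gamma$ is compact on $L^2(\varpi)$. Put $Y=|q|^2+\zeta^2$. Then $\Gamma\rho^{2m}$ is a monic polynomial of degree $m$ in $Y$. Moreover $\Pi_0Y^m=c_m\rho^{2m}$, where $c_m=\int(Y/\rho^2)^md\mu\to0$ because $k\geq1$. The self-adjoint operator $\Pi_0\Gamma\Pi_0$ is thus diagonal in the basis of orthogonal polynomials in $\rho^2$, with eigenvalues $c_m$. Hence $\Pi_0\Gamma$ is compact. Since $\Pi_N$ has a bounded kernel,
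$$|\Pi_N\Gamma u|\leq C_N\,\Pi_0\Gamma|u|.$$
By the theorem of Dodds, Fremlin and Pitt \cite{DoFr79,Pi79}, an operator $S$ on an $L^2$ space such that $|Su|\leq S'|u|$ for all $u$, with $S'$ compact, is compact. This proves the claim.

Given $\eta>0$, Corollary \ref{cor:compact} and \eqref{eq:fibre} provide $N$ such that $\|v-\Pi_N\Gamma v\|\leq\eta\,\cN_T(v)$ for all $v\in\cH$ and small $\eps$. Let $\Pi'_{N'}$ be the orthogonal projection on $W_{N'}$. It tends strongly to $\Gamma$, so $\|(\Gamma-\Pi'_{N'})\Pi_N\Gamma\|\leq\eta$ for $N'$ large. Then $\|(1-\Pi'_{N'})v\|\leq2\eta\,\cN_T(v)$ on $\cH$, which is (H2).

\subsection{The two-mass system}
Here $a=\pm\eps$, $A=1$ and $M=2$. The wall is symmetric and satisfies Assumption \ref{hyp1}. For $u=u(\zeta)$ we have $s\partial_pu=-\omega u'(\zeta)$, so that
$$\cL=-2\Big(\partial_\zeta^2+\Big(\frac1\zeta-\zeta\Big)\partial_\zeta\Big).$$
The leading term of $\cL\zeta^{2j}$ is $4j\zeta^{2j}$, hence $\nu_j=4j$. By the previous subsection, only (H2) remains to be proved. Let $v=v(\zeta)$ and $\delta\in]0,\frac14[$, and let $\eps$ be small depending on $\delta$. We treat three ranges of $\zeta$.

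\emph{Small velocities.} If $\zeta<\delta$ and $|\omega|\geq1$, then $s<\delta$. Since $\omega$ and $\zeta$ are independent, \eqref{eq:hardy} and \eqref{eq:fibre} give
\begin{equation}\label{eq:small}
\int_{\zeta<\delta}|v|^2d\varpi\leq C\int_{s<\delta}|v|^2d\varpi\leq C\delta\,\cN_T(v)^2.
\end{equation}

\emph{Large velocities.} Let $\chi_0$ be a smooth even function supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Set
$$\psi(p)=\chi_0(p)\sqrt{\delta^2+p^2},\qquad\phi=\psi(p')-\psi(p).$$
Since $|p'-p|\leq(s+s')\eps\leq2\eps$, we have $|\phi|\leq C\eps$ uniformly in $\delta$, and $\phi=0$ for $|p|>\frac34$. For $|p|\leq\frac34$ the event $\cG$ does not occur. So \eqref{eq:single} and \eqref{eq:taylor}, which is valid for any smooth function, give $\bE[\phi|p]=-\eps^2L\psi+O_\delta(\eps^3)$. Furthermore
$$-L\psi=2s^2\psi''-4p\psi'\geq\frac1{2\delta}\indic_{|p|<\delta}-C,$$
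with $C$ independent of $\delta$. Thus Lemma \ref{lem:flow} applies with $W=(2\delta)^{-1}\indic_{|p|<\delta}$ and a constant $C_0$ independent of $\delta$. If $\zeta>1/\delta$ and $|\omega|\leq1$, then $|p|<\delta$. Hence
\begin{equation}\label{eq:large}
\int_{\zeta>1/\delta}|v|^2d\varpi\leq C\int_{|p|<\delta}|v|^2d\varpi\leq C\delta\,\cN_T(v)^2.
\end{equation}

\emph{Intermediate velocities.} Let $\zeta\in U=]\delta/2,2/\delta[$ and $|\omega|\leq1$. By \eqref{eq:single}, with probability at least $\frac38$ there is a single collision and it occurs on a side of slope $\eps$. By \eqref{eq:kappa2}, the outgoing vertical velocity is then
$$\zeta'=\zeta+\frac{2(\eps\omega-\eps^2\zeta)}{1+\eps^2}.$$
Since $\omega$ is Gaussian, the law of $\zeta'$ given $\zeta$ dominates $c_\delta\eps^{-1}\indic_{|\zeta'-\zeta|<\eps}\,d\zeta'$. Now $\|v\|^2-\|Tv\|^2$ is the mean of $|v(\zeta')-Tv(\zeta)|^2$. Therefore
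$$\eps^{-1}\int_U\int_{|\zeta'-\zeta|<\eps}|v(\zeta')-Tv(\zeta)|^2d\zeta'd\zeta\leq C_\delta\,\eps^2\cN_T(v)^2.$$
Take $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\delta,1/\delta]$. Lemma \ref{lem:fourier} gives $\chi v=v_L+v_H$ with
$$\|v_L\|_{H^1(\R)}+\eps^{-1}\|v_H\|_{L^2(\R)}\leq C_\delta\,\cN_T(v).$$

By \eqref{eq:small} and \eqref{eq:large}, $\|(1-\chi)v\|\leq C\sqrt\delta\,\cN_T(v)$. The restriction map from $H^1(\R)$ to $\cH$ is compact, so (H2) follows as in Corollary \ref{cor:compact}. Theorem \ref{th:thermal} is proved. \qed

\section{Appendix}\label{sec5}

The first statement is a local form of the frequency splitting of \cite{DiLeMi11}.

\begin{lem}\label{lem:fourier}
Let $U\subset\R^n$ be open and $\chi\in C_c^\infty(U)$. For $u,\tilde u\in L^2(U)$ and $\ell>0$, set
$$I=\ell^{-n}\iint_{U\times U}\indic_{|q-m|<2\ell}\,|u(q)-\tilde u(m)|^2\,dq\,dm.$$
If $\ell$ is small enough, depending only on $\chi$ and $U$, then $\chi u=u_L+u_H$ with
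$$\|u_L\|^2_{H^1(\R^n)}+\ell^{-2}\|u_H\|^2_{L^2(\R^n)}\leq C_\chi\big(\|u\|_{L^2(U)}^2+\ell^{-2}I\big).$$
\end{lem}

\begin{proof}
For $q$ in the support of $\chi$ and $|q-q'|<\ell$, we average the inequality
$$|u(q)-u(q')|^2\leq2|u(q)-\tilde u(m)|^2+2|u(q')-\tilde u(m)|^2$$
over $|m-q|<\ell$. Since $\chi$ is Lipschitz, this yields
$$\ell^{-n}\iint_{|q-q'|<\ell}|\chi u(q)-\chi u(q')|^2dq\,dq'\leq C\big(I+\ell^2\|u\|_{L^2(U)}^2\big).$$
By Plancherel's theorem, the left hand side is a constant times
$$\int|\widehat{\chi u}(\xi)|^2\int_B(1-\cos(\ell\xi\cdot y))\,dy\,d\xi\geq c\int\min(\ell^2|\xi|^2,1)\,|\widehat{\chi u}(\xi)|^2d\xi.$$
Take for $u_L$ the part of $\chi u$ with frequencies $|\xi|\leq1/\ell$.
\end{proof}

For the second statement, let $\cH$ be an infinite dimensional Hilbert space. Let $(V_N)$ be an increasing sequence of finite dimensional subspaces with dense union, with orthogonal projections $\Pi_N$. Let $\cL$ be a symmetric nonnegative operator on $\bigcup V_N$ which preserves each $V_N$ and whose kernel is spanned by one vector $\mathbf 1$. Let $T=T_\eps$ be contractions of $\cH$ such that $T\mathbf 1=T^*\mathbf 1=\mathbf 1$, and set
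\begin{equation}\label{eq:NT}
\cN_T(v)^2=\|v\|^2+\eps^{-2}\big(\|v\|^2-\|Tv\|^2\big).
\end{equation}

\begin{prop}\label{prop:abstract}
Let $\beta\geq3$ and assume the following.
\begin{itemize}
\item[(H1)] For every $N$, all small $\eps$, $u\in V_N$, $v\in\cH$ and $T^\sharp\in\{T,T^*\}$,
$$|\<(1-T^\sharp-\eps^2\cL)u,v\>|\leq C_N\eps^\beta\|u\|\min\big(\cN_T(v),\eps^{-1/2}\|v\|\big).$$
\item[(H2)] For every $\eta>0$ there is $N$ such that $\|(1-\Pi_N)v\|\leq\eta\,\cN_T(v)$ for all small $\eps$ and all $v\in\cH$.
\end{itemize}
Then the eigenvalues of $\cL$, with multiplicity, form a sequence $0=\nu_0<\nu_1\leq\dots$ tending to infinity. Moreover, for $R>0$ different from the $\nu_j$ and $\eps$ small:
\begin{itemize}
\item[i)] the spectrum of $T$ in $\{|z|\geq1-R\eps^2\}$, counted with algebraic multiplicity, consists of one isolated eigenvalue $\lambda_j=1-\nu_j\eps^2+O(\eps^\beta)$ for each $j$ with $\nu_j<R$;
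\item[ii)] $\lambda_j=\<Tu_0,u_0\>+O(\eps^{2\beta-2})$ for a unit vector $u_0\in\ker(\cL-\nu_j)$, which may depend on $\eps$;
\item[iii)] on $\mathbf 1^\perp$, one has $\|T\|=1-\nu_1\eps^2+O(\eps^{5/2})$, and $\eps^2(1-T)^{-1}\to\cL^{-1}$ in norm.
\end{itemize}
\end{prop}

\begin{proof}
Take $N$ from (H2) with $(2R+1)\eta^2=\frac12$. Write $\Pi=\Pi_N$, $\Pi^\perp=1-\Pi$ and $T_\perp=\Pi^\perp T\Pi^\perp$. For $v\perp V_N$,
\begin{equation}\label{eq:coerc}
\|Tv\|\,\|v\|\leq\frac{\|Tv\|^2+\|v\|^2}2\leq(1-R\eps^2)\|v\|^2-\frac{\eps^2}4\cN_T(v)^2.
\end{equation}
In particular $\|T\Pi^\perp\|\leq1-(R+\frac14)\eps^2$. The space $V_N^\perp$ has an orthonormal basis of eigenvectors of $\cL$. If $v$ is one of them, with eigenvalue $\nu$, then $\|Tv\|=1-\nu\eps^2+O(\eps^{5/2})$ by (H1), so $\nu>R$. Hence $V_N$ contains all the eigenvectors with eigenvalue at most $R$. This part of the argument is valid for every $R>0$, so $\nu_j\to\infty$.

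For $|z|\geq1-R\eps^2$, we introduce the Schur complement on $V_N$,
$$F(z)=z-\Pi T\Pi-S(z),\qquad S(z)=\Pi T(z-T_\perp)^{-1}\Pi^\perp T\Pi.$$
It is holomorphic near this region. There, the spectrum of $T$ is the set of zeros of $\det F$, and algebraic multiplicities are the orders of vanishing (see \cite{SjZw07}). Let $u\in V_N$ and $v=(z-T_\perp)^{-1}\Pi^\perp Tu\in V_N^\perp$. By \eqref{eq:coerc} and (H1),
$$\frac{\eps^2}4\cN_T(v)^2\leq|\<(z-T)v,v\>|=|\<Tu,v\>|\leq C\eps^\beta\|u\|\,\cN_T(v).$$
So $\cN_T(v)\leq C\eps^{\beta-2}\|u\|$. For $u'\in V_N$ we have $\<S(z)u,u'\>=\<v,T^*u'\>$. Using (H1) for $T^*$ and then for $T$, we get
\begin{equation}\label{eq:schur}
\|S(z)\|\leq C\eps^{2\beta-2},\qquad\|F(z)-(z-1+\eps^2\cL)\|\leq C_1\eps^\beta.
\end{equation}

Consider the discs of radius $2C_1\eps^\beta$ centered at the points $1-\nu\eps^2$, where $\nu$ is an eigenvalue of $\cL$ on $V_N$. For small $\eps$, distinct discs are disjoint. Those with $\nu<R$ lie in the region $|z|\geq1-R\eps^2$, and the others do not meet it. Since $\cL$ is self-adjoint on $V_N$, every convex combination of $F(z)$ and $z-1+\eps^2\cL$ is invertible when $z$ is in the region and outside the open discs. The argument principle gives i).

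Let $u\neq0$ satisfy $F(\lambda_j)u=0$. Write $u=u_0+u_1$, with $u_0\in\ker(\cL-\nu_j)$ and $u_1$ orthogonal to this kernel. By \eqref{eq:schur}, $\|u_1\|\leq C\eps^{\beta-2}\|u\|$, so we may assume $\|u_0\|=1$. By (H1), $|\<Tu_1,u_0\>|\leq C\eps^\beta\|u_1\|\leq C\eps^{2\beta-2}$. The identity $\<F(\lambda_j)u,u_0\>=0$ now gives ii).

Finally, we work on $\mathbf 1^\perp$, take $R>\nu_1$, and set $\widetilde T=(1-\eps^2\cL)\Pi+T_\perp$. By (H1) for $T$ and $T^*$, we have $\|T-\widetilde T\|\leq C_N\eps^{5/2}$. Since $\|\widetilde T\|=1-\nu_1\eps^2$, the estimate of $\|T\|$ follows. The inverses of $1-T$ and $1-\widetilde T$ are then $O(\eps^{-2})$, and the resolvent identity gives
$$\eps^2\|(1-T)^{-1}-(1-\widetilde T)^{-1}\|\leq C_N\eps^{1/2}.$$
The operators $\eps^2(1-\widetilde T)^{-1}$ and $\cL^{-1}$ coincide on $V_N\cap\mathbf 1^\perp$, and both have norm at most $1/R$ on $V_N^\perp$. Letting $\eps\to0$ and then $R\to\infty$ proves iii).
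\end{proof}

\end{document}
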